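\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kh}{\overline{\mathrm{Kh}'}}
\newcommand{\hf}{\widehat{\mathrm{HF}}}
\newcommand{\hm}{\widetilde{\mathrm{HM}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cp}{-\mathbb{CP}^2}
\newcommand{\cube}{\mathbf{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title{Instantons and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
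To a connected link diagram we attach an explicit complex, generated by the
spanning trees of a Tait graph, whose homology is no larger than the rational
reduced odd Khovanov homology of the link. We construct a spectral sequence
from this homology to the framed instanton homology of the branched double
cover, in characteristic zero. It collapses whenever odd Khovanov homology has
width at most five. The same complex is related to monopole Floer homology.
It follows that framed instanton homology and Heegaard Floer homology agree
for the branched double cover of any link of width at most three, and in
particular of any knot with at most twelve crossings.
\end{abstract}

\maketitle

\section{Introduction}

Given a link $L$ in $S^3$, let $\Sigma(L)$ be the double cover branched over
it. Scaduto \cite[Thm.~1.1]{sca} constructed a spectral sequence
\[
 \kh(L)\;\leadsto\; I^\#(\overline{\Sigma(L)})
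\]
from the reduced odd Khovanov homology of \cite{ors} to framed instanton
homology. Its differentials change the parity of the grading $\delta=q/2-t$.
The resulting bound on the rank of $I^\#$ is therefore exact when $\delta$ has
constant parity on $\kh(L)$. In general it is not exact, and no formula for
the differentials is known. In this paper we work in characteristic zero and
replace $\kh(L)$ by a smaller combinatorial group. The new bound is exact
unless $\kh(L)$ is quite thick.

Let $D$ be a connected diagram of $L$ with $m\geq 1$ crossings, of which $n_+$
are positive. Assign a variable $z_c$ to each crossing and set
$\F=\Q(e^{2z_1},\ldots,e^{2z_m})$. Call $v\in\{0,1\}^m$ a \emph{tree} if the
resolution $D_v$ is a single circle. Such $v$ correspond to the spanning trees
of a Tait graph. Let $T(D)$ be the $\F$-vector space spanned by the trees,
graded by $\delta(v)=(n_+-|v|)/2$, where $|v|=\sum v_c$. Define
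\begin{equation}\label{eq:d}
 dv=\sum_{v<u<w}\eps_{vu}\eps_{uw}\coth(\alpha_{vu})\,w .
\end{equation}
The sum is over paths of two edges in the cube that end at a tree $w$. The
signs $\eps$ are those of odd Khovanov homology, and $\alpha_{vu}$ is a signed
sum of the variables at the crossings where the two circles of $D_u$ meet.
The precise conventions are in \S\ref{sec:complex}. We will see that $d^2=0$,
and we write $H(D)$ for the homology.

\begin{theorem}\label{thm:main}
Let $D$ be a connected diagram of an oriented link $L$.
\begin{enumerate}
\item[(i)] For every $\delta$ we have
$\dim_\F H_\delta(D)\leq\dim_\Q\kh(L;\Q)_\delta$.
\item[(ii)] There is a field extension $K$ of $\F$ and a spectral sequence
\[
 H(D)\otimes_\F K\;\leadsto\; I^\#(\overline{\Sigma(L)};\Q)\otimes_\Q K
\]
in which a differential can be non-zero only if it lowers $\delta$ by
$5,9,13,\ldots$.
\end{enumerate}
\end{theorem}

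\noindent In particular, the rank inequality of \cite{sca} is refined to
\[
 \dim I^\#(\Sigma(L);\Q)\;\leq\;\dim H(D)\;\leq\;\dim\kh(L;\Q).
\]
Say that $L$ has \emph{width} at most $w$ if $\kh(L;\Q)$ is supported in $w$
consecutive $\delta$-gradings. A link of Turaev genus $g$ has width at most
$g+1$, see \cite{low}.

\begin{corollary}\label{cor:five}
If $L$ has width at most $5$, for example if its Turaev genus is at most $4$,
then $\dim I^\#(\Sigma(L);\Q)=\dim H(D)$ for every connected diagram $D$ of
$L$.
\end{corollary}

\noindent For instance, if $D$ is almost alternating then $T(D)$ occupies two
gradings, and $I^\#(\Sigma(L);\Q)$ is found from the rank of one explicit
matrix. The $(3,5)$ torus knot is of this kind. Here $\kh$ has rank $3$ and
$I^\#$ has rank $1$ \cite[\S1]{sca}, so $H(D)$ has rank $1$ and the second
inequality above is strict.

The computation behind \eqref{eq:d} uses only a few formal properties of
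instanton homology, and they are shared by monopole Floer homology. The next
theorem relies on the construction of the monopole surgery cube over $\Z$ in
the recent preprint of Qiu and Ye \cite{qy}. Theorem \ref{thm:main} is
independent of that work.

\begin{theorem}\label{thm:hf}
There is a spectral sequence
$H(D)\otimes_\F K\leadsto\hf(\overline{\Sigma(L)};\Q)\otimes_\Q K$ in which a
differential can be non-zero only if it lowers $\delta$ by $3,5,7,\ldots$.
\end{theorem}

\noindent Kronheimer and Mrowka conjectured that $I^\#(Y;\C)\simeq\hf(Y;\C)$
for every closed oriented 3-manifold $Y$ \cite[Conj.~7.24]{kms}. Comparing the
two theorems gives the following.

\begin{corollary}\label{cor:km}
If $L$ has width at most $3$, then
\[
 I^\#(\Sigma(L);\C)\simeq\hf(\Sigma(L);\C)
\]
as $\Z/2$-graded vector spaces. If $L$ has width at most $5$, then
$\dim\hf(\Sigma(L);\C)\leq\dim I^\#(\Sigma(L);\C)$.
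\end{corollary}

\noindent The first statement covers all links of Turaev genus at most $2$.
These include all almost alternating links and, by work of Jablan and Howie
reported in \cite{dl}, all knots with at most twelve crossings. The cover need
not be an L-space, or even a rational homology sphere.

One would like to remove the hypothesis on the width, by showing that both
spectral sequences always collapse. This would establish the conjecture of
Kronheimer and Mrowka for all branched double covers. We have neither a proof
nor a counterexample. We also do not prove that $H(D)$ is a link invariant in
general. Our method says nothing about torsion, and it does not recover the
$\Z/4$-graded ranks, for which \cite{sca} remains the reference.

\subsection{Background \& Motivation}

The idea of twisting a cube of resolutions so that only spanning trees survive
is due to Baldwin, Ozsv\'ath and Szab\'o. Their unpublished work is described
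in \cite{kk,ek}. For links of non-zero determinant they obtain a spectral
sequence over a field of characteristic $2$ that converges to
$\hf(\Sigma(L))$. Kriz and Kriz \cite{kk} proved that its starting page is a
link invariant and asked whether it collapses. After division by $2$, our
differential can be reduced modulo $2$, and it then has the same shape as
theirs. Related complexes were found by Baldwin and Levine \cite{bl} for knot
Floer homology, by Roberts \cite{rob} and Jaeger \cite{jae} for Khovanov
homology, and by Manion \cite{man} for odd Khovanov homology. The complex with
$1/\alpha$ in place of $\coth\alpha$, which we use in \S\ref{sec:compare}, is
a variant of Manion's.

The conjecture of Kronheimer and Mrowka is known for almost-rational plumbings
\cite{abds}, for many Dehn surgeries on knots \cite{bs2,ly}, and for the
covers of two-fold quasi-alternating links \cite{ss}. The closest earlier
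result to Corollary \ref{cor:km} is \cite[Cor.~1.9]{qy}. It treats, over any
field, the links for which $\delta$ has constant parity on $\kh$. For those
links both Floer groups are equal to $\kh$, because there is no room for a
differential.

In instanton theory, the role of twisted coefficients is played by
Fukaya--Floer homology \cite{fuk,bd}. We use it in the form given by Daemi and
Xie \cite{dx}, with one square-zero variable for each parallel copy of a loop.
We need it for families of metrics, so we include a construction. Operators of
a related kind on the surgery cube appear in \cite{ty}. The main new step is
the computation of the differential. We count no instantons for this, but
deduce it from the exact triangle and the blow-up formula of Fintushel and
Stern \cite{fs}. This is in the spirit of G\"ottsche's derivation of
wall-crossing terms from the blow-up formula \cite{got}. The covering
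involution, which we use to eliminate differentials, was studied in connection
with the monopole exact triangle by Lin, Ruberman and Saveliev \cite{lrs}.

\subsection{Outline}

In \S\ref{sec:story} we define $T(D)$, prove part (i) of Theorem
\ref{thm:main}, and describe the strategy for part (ii). In
\S\ref{sec:marks} we set up Fukaya--Floer coefficients, and in
\S\ref{sec:cube} we apply them to the surgery cube. In \S\ref{sec:diff} we
derive the formula \eqref{eq:d}. In \S\ref{sec:inv} we finish the proof of
Theorem \ref{thm:main}. In \S\ref{sec:mono} we prove Theorem \ref{thm:hf} and
Corollary \ref{cor:km}. Numbered references to \cite{sca} follow the arXiv
version.

\section{The Spanning Tree Story}\label{sec:story}

\subsection{The Complex}\label{sec:complex}

We first recall the odd Khovanov complex \cite{ors}, \cite[\S8.1]{sca}. For
$v\in\{0,1\}^m$ let $V_v$ be the space of rational combinations of the circles
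of $D_v$ with total coefficient zero. An arrow at each crossing gives an
oriented arc in each resolution. An arc defines an element of $V_v$, namely
its initial circle minus its final circle. For an edge $v<w$ of the cube, let
$x_{vw}$ be the arc at the crossing that changes. If the edge is a merge, then
$\partial'_{vw}:\ext^*V_v\to\ext^*V_w$ is induced by the quotient map
$V_v\to V_w$. If it is a split, then $V_v=V_w/\langle x_{vw}\rangle$ and
$\partial'_{vw}(x)=x_{vw}\wedge x$. On $\ext^kV_v$ we have
$\delta=(\dim V_v+n_+-|v|)/2-k$.

A square of the cube is a \emph{ladybug} if its two initial edges are splits
and its two final edges are merges. These are the only squares on which the
composites of the maps $\partial'$ vanish. An \emph{edge assignment} is a
choice of signs $\eps_{vw}$ such that $\partial=\sum\eps_{vw}\partial'_{vw}$
squares to zero, and such that the product of the four signs on each ladybug
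takes a prescribed value. This value depends only on the configuration of the
two arrows, and changes when one of them is reversed. There are two such
prescriptions. Edge assignments exist for both, and both give $\kh(L)$
\cite{ors,put}.

Orient the over-strand at each crossing $c$. Let $g_c\in V_v$ be the circle
through its initial point minus the circle through its final point, and put
\[
 \Gamma=\sum_c z_c\,g_c .
\]
Up to sign, $g_c$ is the class of the arc at $c$. Since $D$ is connected, the
$g_c$ span $V_v$. If $v<u$ is an edge and $v$ is a tree, then $D_u$ has two
circles, and we define the linear form $\alpha_{vu}$ by the equation
$\Gamma=\alpha_{vu}\,x_{vu}$ at the vertex $u$.

A \emph{tree square} is a square $v<u,u'<w$ in which $v$ and $w$ are trees. It
is a ladybug. Let $i$ and $j$ be its two crossings. If we keep these and
resolve the others, we get the two-crossing diagram of the unlink, in which
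one circle lies over the other. Hence $g_i=\pm g_j\neq0$ at both $u$ and $u'$,
with the same sign. So there is exactly one value of the product of the four
signs for which
\begin{equation}\label{eq:star}
 \eps_{vu}\eps_{uw}\alpha_{vu}+\eps_{vu'}\eps_{u'w}\alpha_{vu'}
 \quad\text{involves neither $z_i$ nor $z_j$.}
\end{equation}
This value depends only on the configuration of the two arrows and changes
when one is reversed. Thus \eqref{eq:star} holds on all tree squares for one
of the two prescriptions. We fix an edge assignment of that kind. This
completes the definition of \eqref{eq:d}. The identity $d^2=0$ will follow
from Proposition \ref{prop:page}.

\subsection{Comparison with Odd Khovanov Homology}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Right multiplication by $g_c$ commutes with the maps $\partial'_{vw}$. So if
we define $X(x)=(-1)^{|v|}x\wedge\Gamma$ for $x\in\ext^*V_v$, then
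$\partial+X$ is a differential over $\Q[z_1,\ldots,z_m]$. It lowers $\delta$
by $1$. The rank of a matrix cannot increase under the specialization $z=0$.
Hence the homology of $\partial+X$ over $\Q(z_1,\ldots,z_m)$ is no larger than
$\kh(L;\Q)$ in each grading.

To compute this homology, filter by $|v|$. If $v$ is not a tree, then
$\Gamma\neq0$ and $(\ext^*V_v,X)$ is acyclic. So the first page is spanned by
the trees, and $|v|$ has the same parity for all of them. The differential
$d_2$ follows a split, inverts $X$, and follows a merge. Up to an overall sign
it is \eqref{eq:d} with $1/\alpha_{vu}$ in place of $\coth\alpha_{vu}$. Later
differentials would lower $\delta$ by more than $1$, so they vanish.

Finally, replace $z$ by $\hbar z$ in \eqref{eq:d} and multiply by $\hbar$.
This does not change the rank of $d$ in any grading. Since
$\hbar\coth(\hbar\alpha)=1/\alpha+O(\hbar^2)$, that rank is at least the rank
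of $d_2$.
\end{proof}

\subsection{Loops in the Branched Cover}\label{sec:loops}

We use the surgery description of \cite[\S2, \S7.9]{sca}. Let $M$ be the
branched double cover of the complement of small balls around the crossings.
Each boundary torus of $M$ has three slopes $\infty,0,1$, coming from the
crossing and its resolutions. For $v\in\Z^m$ let $Y_v$ be the filling of $M$
with slopes $v_c$ modulo $3$, where $-1$ stands for $\infty$. Then
$Y_v=\Sigma(D_v)$ for $v\in\{0,1\}^m$, and
$Y_{\boldsymbol\infty}=\overline{\Sigma(L)}$. The $\mathrm{SO}(3)$-bundle over
$Y_v$ has $w_2$ dual to the sum of the cores of the solid tori with slope
$\infty$. It is trivial over $Y_{\boldsymbol\infty}$.

Push the over-strand at $c$ up to the boundary of its ball, and let
$\gamma_c\subset M$ be its preimage. We orient $\gamma_c$ using a fixed sheet
of the cover over the upper half-space. This loop has slope $\infty$, so it
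bounds a disk in $Y_{\boldsymbol\infty}$. For $v\in\{0,1\}^m$, the isomorphism
$V_v\simeq H_1(Y_v;\Q)$ of \cite[\S8.3]{sca} sends $g_c$ to $[\gamma_c]$. If
$Y_v\simeq S^1\times S^2$, then $\sum z_c[\gamma_c]$ is a linear form in the
$z_c$, defined up to sign. We call it the \emph{weight} of $Y_v$.

\begin{lemma}\label{lem:square}
Fix a tree square, with crossings $i,j$. Write $Y_{ab}$ for the filling with
slope $a$ at $i$, slope $b$ at $j$, and the slopes of the square elsewhere.
Then $Y_{00}$, $Y_{11}$, $Y_{\infty0}$ and $Y_{\infty1}$ are 3-spheres, while
$Y_{10}$, $Y_{01}$ and $Y_{\infty\infty}$ are copies of $S^1\times S^2$ with
trivial bundles. Their respective weights $\alpha,\beta,\zeta$ satisfy
$\zeta=\pm\alpha\pm\beta$. The variable $z_i$ has coefficient $\pm1$ in
$\alpha$ and in $\beta$, and does not occur in $\zeta$.
\end{lemma}

\begin{proof}
Filling all tori other than $i$ and $j$ gives the double cover of
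$S^2\times[0,1]$ branched over four vertical arcs, which is $T^2\times[0,1]$.
The three listed fillings are covers of two-component unlinks. So the slopes
$1,0,\infty$ at $i$ agree with the slopes $0,1,\infty$ at $j$. Any two of the
three slopes meet once, and this identifies the manifolds. In
$Y_{\infty\infty}$ each of the two cores generates $H_1$, so their sum
vanishes modulo $2$. The weights are the intersection numbers in $T^2$ of
$\sum z_c[\gamma_c]$ with the three slopes. The remaining claims follow, since
$\gamma_i$ has slope $\infty$.
\end{proof}

The strategy is now as follows. We twist the instanton surgery cube along the
loops $\gamma_c$. The total homology does not change, because the loops bound
disks in $Y_{\boldsymbol\infty}$. After inverting the variables, the vertices
that are not trees become acyclic. For a tree square, the exact triangle
expresses the differential from $Y_{00}$ to $Y_{11}$ in terms of three maps
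between the 3-spheres of Lemma \ref{lem:square}. Each of these is a blow-up,
and the result is
\[
 \frac{\sinh(\beta\pm\alpha)}{\sinh\alpha\,\sinh\beta}=\coth\alpha\pm\coth\beta .
\]

\section{Instantons with Marks}\label{sec:marks}

From here on, coefficients are complex. We use the framed instanton complexes
of \cite[\S7]{sca}, so every 3-manifold is summed with $T^3$ at a point of
$M$, and every cobordism is summed with a cylinder on $T^3$. Fix $N\geq1$ and
let $\mathcal P=\{1,\ldots,m\}\times\{1,\ldots,N\}$. Set
\[
 R_N=\C[\,y_p:p\in\mathcal P\,]/(y_p^2),\qquad z_c=\sum_{k=1}^N y_{(c,k)} .
\]
Let $\mm$ be the maximal ideal of $R_N$. It is nilpotent, so any power series
in the $z_c$ defines an element of $R_N$.

\subsection{Insertions}

Let $\Theta\subset T^3$ be the torus, with non-trivial bundle, that is used to
define the framed gauge group \cite[\S7.1]{sca}. Choose disjoint compact
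regions $U_p\subset T^3$, each a neighborhood of a wedge of two circles that
generates the fundamental group of a parallel copy of $\Theta$. All gauge
transformations in use are even on $U_p$. Let $\mathcal B_p$ be the Banach
manifold of irreducible $L^r_1$ connections on $[-1,1]\times U_p$ modulo even
gauge, where $r>4$ is an even integer. The fiber of the adjoint bundle at a
base point defines a rank $3$ vector bundle over $\mathcal B_p$.

Consider a cobordism with cylindrical ends attached, and let $t$ be the time
coordinate on its product part. An \emph{insertion} for $p$ consists of the
following data.
\begin{itemize}
\item A closed interval $J_p\subset\R$, possibly unbounded.
\item A smooth family of loops $\ell_{p,t}$, $t\in J_p$, with $\ell_{p,t}$ in
the slice at time $t$. At a finite endpoint of $J_p$ the loop is constant.
\item A vector $s_p(A,t)$ of norm less than $1$ in the adjoint bundle at the
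base point of $\ell_{p,t}$, for each connection $A$ and each $t\in J_p$.
\end{itemize}
To form $s_p$, we evaluate a smooth section over $\mathcal B_p$ on the
restriction of $A$ to $[t-1,t+1]\times U_p$, and parallel transport along an
arc from $U_p$ to the loop. We also allow convex combinations of such vectors,
with coefficients depending on $t$. On the ends, and on any neck that is
stretched, the data are independent of $t$. The \emph{support} of the
insertion is the union of $\R\times U_p$ and the 2-complex swept out by the
loops and arcs. These 2-complexes avoid the other regions $\R\times U_{p'}$
and are in general position, so no point lies in three supports.

For $P\subset\mathcal P$, an instanton \emph{marked by $P$} is an instanton
$A$ together with $t_p\in J_p$ and $\epsilon_p\in\{\pm1\}$ for each $p\in P$,
such that
\begin{equation}\label{eq:mark}
 \mathrm{Hol}_A(\ell_{p,t_p})=\exp\big(\epsilon_p\,s_p(A,t_p)\big)
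 \quad\text{in }\mathrm{SO}(3).
\end{equation}
We orient the solutions as the zero set of
$\log\mathrm{Hol}-\epsilon_ps_p$. An isolated solution is counted with its
sign times $\prod_{p\in P}\lambda y_p$, where $\lambda\in\C^\times$ is a
constant chosen in \S\ref{sec:closed}. On a cylinder with $t$-independent
data, we count modulo translation to define the differential. Reversing the
loops of an insertion has the effect of replacing $y_p$ by $-y_p$.

\begin{lemma}\label{lem:marks}
Fix finitely many cobordisms with families of metrics and insertions. For
sufficiently small regular perturbations and generic sections, these counts
define $R_N$-linear differentials and maps $m_G$. They reduce modulo $\mm$ to
the usual ones, and they satisfy the boundary and composition formulas of
\cite[\S4.4]{sca}.
\end{lemma}

\begin{proof}
The number of marks is bounded, so only instantons of bounded index, and hence
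of bounded energy, occur.

We first check that for small perturbations each of these is irreducible on
every $[t-1,t+1]\times U_p$, so that \eqref{eq:mark} makes sense. Suppose not.
Let the perturbation tend to zero, translate, and apply Uhlenbeck compactness.
We obtain an unperturbed finite energy instanton on $\R\times Z$, where
$Z\supset U_p$ is a thickened copy of $\Theta$, whose adjoint bundle has a
non-zero parallel section over $(-1,1)\times\mathrm{int}\,U_p$. By unique
continuation \cite[Lemma 4.3.21]{dk}, this section extends over the universal
cover of $\R\times Z$. It descends to $\R\times Z$, because $\pi_1(U_p)$
surjects onto $\pi_1(Z)$. Since the energy is finite, the connections on the
slices accumulate at a flat connection on $\Theta$ with a parallel section.
But a flat connection on the non-trivial bundle over a torus has holonomy
$\Z/2\times\Z/2$, which fixes no vector.

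The value of a section at any point of $\mathcal B_p$ can be varied freely,
and independently for different $p$. By the Sard--Smale theorem, generic
sections make all marked moduli spaces regular, including the strata on which
some $t_p$ is an endpoint of $J_p$. They also ensure that no critical point
satisfies one of the $t$-independent equations \eqref{eq:mark}. A mark adds
one parameter and three equations. So it lowers the dimension by $2$, and it
introduces no signs in gluing.

Now take a sequence in a marked moduli space of dimension at most $1$, and
pass to a broken Uhlenbeck limit. The convergence is in $L^r_1$ on compact
sets away from the bubble points \cite{kro}. Critical points violate
\eqref{eq:mark}, so a time $t_p$ cannot drift into a part of an end or neck
where the limit is constant and free of bubbles. The equation for $p$ survives
in the limit unless a bubble point lies in the support of $p$, in which case
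we discard the mark. Each bubble lowers the index by at least $8$ and discards
at most two marks. It therefore lowers the expected dimension by at least $4$,
and so no bubbles occur.

The ends of a 1-dimensional space are then of two kinds. First, there are
broken trajectories and cut metrics, with the marks divided among the pieces.
The usual gluing theorem applies, since \eqref{eq:mark} is transverse on each
piece, and these ends give the stated formulas. Second, some $t_p$ may reach a
finite endpoint of $J_p$. There the equation reads $\epsilon_ps_p=0$. The two
values of $\epsilon_p$ give the same solutions with opposite orientations,
because the adjoint bundle has odd rank. These ends cancel.
\end{proof}

\subsection{Closed Insertions and Blow-ups}\label{sec:closed}

Let $W$ be $[0,1]\times S^3$ or its connected sum with $\cp$. The complex for
$I^\#(S^3)$ has a single generator \cite[\S7.6]{sca}, so the relative
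Donaldson invariants $D_W$ are numbers. Suppose each $J_p$ is compact. Then
the loops $\ell_{p,t}$ sweep out a sphere $\nu_p$ in $W$.

\begin{lemma}\label{lem:closed}
The map defined by $W$ with these insertions is multiplication by
$D_W\big(\exp(\pm4\lambda\sum y_p\nu_p)\big)$, where the sign is universal.
\end{lemma}

\begin{proof}
We replace the insertions, one at a time, by the standard divisors for
$\mu(\nu_p)=-\frac14p_1/[\nu_p]$. Cut down by all conditions except the one
for $p$. This leaves a 2-dimensional space. It is compact, since a bubble
lowers the dimension by at least $4$, and so does a trajectory on an end. Its
boundary faces cancel in pairs as above, so it is a 2-cycle $Z$.

It remains to see that the number of solutions of \eqref{eq:mark} on $Z$ is
$\pm p_1[Z\times\nu_p]$. This number does not depend on $s_p$, and it is an
additive bordism invariant of the bundle over $Z\times S^2$. The second
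rational cohomology of each component of
$\mathrm{Map}(S^2,B\mathrm{SO}(3))$ is spanned by $p_1/[S^2]$, so the number
is a multiple of $p_1$. To find the multiple, splice in the bundle over $S^4$
with $p_1=-4$. Its clutching map $S^3\to\mathrm{SO}(3)$ has degree $\pm2$, and
there are two values of $\epsilon_p$. So the count changes by $\pm4$.
\end{proof}

Let $W$ be the blow-up, with exceptional class $E$ and with a bundle that is
non-trivial on $E$. The point class has square $4$ on the instanton homology
of $T^3$, so it acts on the line $I^\#(S^3)$ by $\pm2$. We use the blow-up
formula of \cite{fs}, in the form for cobordisms given by Baldwin and Sivek
\cite[Thm.~1.16(4)]{bs1}. If the point class acts by $2$, it says that
\[
 D_W(\exp(\xi E))=\pm e^{-\xi^2/2}\sinh\xi .
\]
If the point class acts by $-2$, the mod $8$ grading turns the right side into
$\pm e^{\xi^2/2}\sin\xi$. We take $\lambda=1/4$ in the first case and
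$\lambda=\ii/4$ in the second, where $\ii=\sqrt{-1}$. Then, if
$\sum y_p\nu_p=\xi E$, the map of Lemma \ref{lem:closed} is
\begin{equation}\label{eq:blowup}
 \text{(a fourth root of unity)}\cdot e^{-\xi^2/2}\sinh\xi .
\end{equation}

\section{The Twisted Surgery Cube}\label{sec:cube}

Let $H_v$ be the framed instanton homology of $Y_v$ with its bundle. Call a
pair $v\leq w$ in $\Z^m$ \emph{short} if every coordinate of $w-v$ is at most
$1$, except for at most one coordinate equal to $2$. The following proposition
contains all the gauge theory that is used in \S\ref{sec:diff}. In it, a
\emph{constant} is an element of a finite subset of $\C^\times$ that does not
depend on $N$.

\begin{prop}\label{prop:cube}
For each $N$ there are $R_N$-linear maps
$\partial_{vw}:H_v\otimes R_N\to H_w\otimes R_N$, defined for short pairs,
with $\partial_{vv}\equiv0$ modulo $\mm$ and
\begin{equation}\label{eq:rel}
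 \sum_{v\leq u\leq w}\partial_{uw}\partial_{vu}=0 .
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] The complex $\cube=\bigoplus_{v\in\{0,1\}^m}H_v\otimes R_N$, with
differential $\sum\partial_{vw}$, is homotopy equivalent to
$H_{\boldsymbol\infty}\otimes R_N$ with zero differential.
\item[(b)] For $v\in\{0,1\}^m$ there are identifications
$H_v=\ext^*V_v\otimes\C$ under which the differential of $\cube$ changes the
parity of $\delta$, and
\[
 \partial_{vv}(x)\equiv(-1)^{|v|}x\wedge\Gamma\mod\mm^2,\qquad
 \partial_{vw}\equiv\eps'_{vw}\partial'_{vw}\mod\mm .
\]
In the second congruence $v<w$ is an edge and $\eps'_{vw}$ is a constant.
\item[(c)] Whenever $Y_v\simeq S^3$, there is a generator $e_v$ of
$H_v\otimes R_N$, depending only on $v$ modulo $3$. For a tree, $e_v$ is
congruent modulo $\mm$ to a constant multiple of $1\in\ext^0V_v$. Suppose that
$v<w$ is an edge between two 3-spheres, that the surgery knot is an unknot,
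and that the third manifold of the triad is $S^1\times S^2$ with trivial
bundle and weight $\alpha$. Then $\partial_{vw}e_v$ is a constant times
$\sinh(\alpha)\,e_w$.
\item[(d)] Let $v_0<v_1<v_2<v_3$ be consecutive points on a coordinate line,
with $Y_{v_0}\simeq S^3$. Then
$\varphi=\partial_{v_1v_3}\partial_{v_0v_1}+\partial_{v_2v_3}\partial_{v_0v_2}$
sends $e_{v_0}$ to a constant times $e_{v_3}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p=(c,k)$, let the $\gamma_p$ be disjoint copies of $\gamma_c$, parallel
on the torus. We use the $t$-independent insertions with $J_p=\R$ and loops
$\gamma_p$. As in \cite[\S6.1]{kmu}, we take all metrics to be products on
$\R\times(M\#T^3)$. The hypersurfaces $S^3$ and $S^1\times S^2$ along which
metrics are cut lie in the surgery regions, away from the supports. We choose
the auxiliary data at $v$ to depend only on $v$ modulo $3$.

Apply Lemma \ref{lem:marks} to the families of metrics of \cite[\S6.1]{sca},
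with the signs of \cite[\S6.2]{sca}. A face that is cut along a 3-sphere still
contributes nothing. Indeed, by \cite[\S5.2]{sca}, the part of an instanton
outside the copy of $\cp$ has index at least $2$ less than the whole, and this
part carries all the marks. We obtain \eqref{eq:rel} on the chain groups. We
then transfer the maps to the groups $H_v\otimes R_N$ by the homological
perturbation lemma, which applies because $\mm$ is nilpotent. The transfer
preserves \eqref{eq:rel}, the gradings, and the homotopy classes of the maps
in (c) and (d).

(a) The map from the complex of $Y_{\boldsymbol\infty}$ to $\cube$ in
\cite[\S6.3]{sca} is built from the $\partial_{vw}$, so it is defined over
$R_N$. It is a quasi-isomorphism modulo $\mm$, and hence a homotopy
equivalence. Each $\gamma_p$ is null-homotopic in $Y_{\boldsymbol\infty}$.
These null-homotopies give insertions with $J_p=[0,\infty)$ on the product
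cobordism. They define a chain map from the untwisted complex, tensored with
$R_N$, to the twisted one. This map too is a quasi-isomorphism modulo $\mm$.

(b) Marks have even degree, so the claim about parity follows from
\cite[\S8.4]{sca}. The coefficient of $y_p$ in the differential at $v$ counts
3-dimensional moduli spaces, cut down by a representative of a non-zero
multiple of $\mu(\gamma_p)$. The operators $\mu(\gamma)$ on homology are
linear in $[\gamma]$ and anticommute. So the linear part of $\partial_{vv}$ is
$\sum z_cX_{g_c}$, where $g\mapsto X_g$ makes $H_v$ a module over $\ext^*V_v$.

By \cite[\S7.8]{sca}, $H_v$ has a basis consisting of the invariant $1_v$ of
$\natural^k(S^1\times D^3)$, $k=\dim V_v$, and the invariants obtained from it
by surgery on subsets of the $k$ circles. Inserting $\mu(\gamma)$ is
equivalent to surgery on $\gamma$, up to a non-zero factor; see
\cite[Thm.~7.16]{don} and \cite[Thm.~9.2]{sca}. Hence $H_v$ is a free module
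generated by $1_v$. We identify it with $\ext^*V_v\otimes\C$ so that $1_v=1$
and $X_g(x)=(-1)^{|v|}x\wedge g$.

The linear part of \eqref{eq:rel} shows that, modulo $\mm$, the edge maps
anticommute with each $X_{g_c}$. They therefore commute with right
multiplication by $g_c$, and are determined by the image of $1$. By
\cite[\S8.3]{sca}, that image is a constant times $1$ for a merge, and a
constant times $x_{vw}$ for a split.

(c) Suppose $Y_v\simeq S^3$. Null-homotopies of the $\gamma_p$ define maps
$\iota_v:R_N\to H_v\otimes R_N$ and, run backwards,
$\pi_v:H_v\otimes R_N\to R_N$. By composition and Lemma \ref{lem:closed} we
have $\pi_v\iota_v=1$, since the closed spheres are null-homologous.

Now let $v<w$ be as in the statement. The cobordism is the trace of
$-1$-surgery on the unknot, which is the blow-up of a cylinder
\cite[\S7.6]{sca}. The untwisted map is zero, because the third group in the
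exact triangle has rank $2$. So the bundle is non-trivial on the exceptional
class $E$. Let $n_c$ be the linking number of $\gamma_c$ with the unknot, so
that $\alpha=\pm\sum n_cz_c$. Capping off $\R\times\gamma_c$ at both ends
gives a sphere in the class $n_cE$, for a suitable orientation of $E$. By
\eqref{eq:blowup}, $\pi_w\partial_{vw}\iota_v$ is a constant times
$e^{-\alpha^2/2}\sinh\alpha$.

To remove the Gaussian factor, set
$Q_v=\sum_{c,c'}\mathrm{lk}_{Y_v}(\gamma_c,\gamma_{c'})z_cz_{c'}$, with each
$\gamma_c$ framed by its torus. The surgery adds $n_cn_{c'}$ to each linking
number, so $Q_w=Q_v+\alpha^2$. Thus the generators
$e_v=e^{-Q_v/2}\iota_v(1)$ have the required property.

(d) Consider the pentagon of metrics of \cite[\S5.3]{sca}. Two of its faces
give the two terms of $\varphi$, and two are cut along 3-spheres. So
$\pm\varphi$ is homotopic to the count over the fifth face, which is cut along
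$S^1\times S^2$. Lemma 5.2 of \cite{sca} compares this count with the count on
a product cobordism cut along the same hypersurface. The two cobordisms have
the same outer piece $V$. Both counts are shown there to equal, up to sign,
the number of isolated instantons on $V$, with the limit over $S^1\times S^2$
allowed to vary. The proof uses the moduli spaces on the inner pieces, and
uses of $V$ only the regularity and index of its moduli spaces. All supports
lie in $V$, and the proof of Lemma \ref{lem:marks} gives regularity and
excludes bubbling there as well. So the comparison applies to instantons
marked by $P$, with the index on $V$ reduced by $2|P|$. Finally, the product
cobordism with translation-invariant data induces the identity, since
translation acts freely on all other solutions. Hence $\varphi$ is homotopic
to $\pm1$.
\end{proof}

\section{Computing the Differential}\label{sec:diff}

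\subsection{Passing to a Field}

The $z_c$ are nilpotent in $R_N$, so we let $N$ tend to infinity before
inverting them. After passing to a subsequence, the constants in Proposition
\ref{prop:cube} are independent of $N$. Set
\[
 \mathcal R=\textstyle\prod_N R_N\big/\bigoplus_N R_N .
\]
This is an algebra over $\C[[z_1,\ldots,z_m]]$. The ranks of our modules do
not depend on $N$, so Proposition \ref{prop:cube} holds over $\mathcal R$.
Write $O(k)$ for any element represented by a sequence in $\mm^k$.

The monomials of degree $k$ in the $z_c$ are linearly independent in
$\mm^k/\mm^{k+1}$ once $N\geq k$. Let $\mathcal S\subset\mathcal R$ be the set
of elements $f+O(k+1)$, where $f\in\C[z_1,\ldots,z_m]$ is non-zero and
homogeneous of some degree $k\geq0$. Then $\mathcal S$ is closed under
multiplication and does not contain $0$. Let $K$ be the quotient of
$\mathcal S^{-1}\mathcal R$ by a maximal ideal. Every element of $\mathcal S$,
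and so every non-zero power series, is non-zero in the field $K$. In
particular $K$ contains $\F$.

Filter $\cube\otimes K$ by $|v|$. By (a), the spectral sequence converges to
$H_{\boldsymbol\infty}\otimes K$. Suppose $v$ is not a tree. Choose a linear
functional on $V_v$ whose value $f$ on $\Gamma$ is non-zero, and let $\kappa$
be the corresponding contraction of $\ext^*V_v$, with a suitable sign. By (b),
\[
 \partial_{vv}\kappa+\kappa\partial_{vv}=f\cdot\mathrm{id}+O(2).
\]
The determinant of this map lies in $\mathcal S$, so the vertex $v$ is acyclic
over $K$. Thus the $E_1$-page has a basis of generators $e_v$, one for each
tree. Only the differentials $d_r$ with $r$ even can be non-zero, and $d_r$
lowers $\delta$ by $r/2$.

\begin{prop}\label{prop:page}
After the $e_v$ are multiplied by non-zero complex numbers, $(E_2,d_2)$ is the
complex $(T(D)\otimes K,\pm d)$.
\end{prop}

\noindent The rest of this section is the proof. We first rescale so that
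$e_v=1+O(1)$ for each tree.

\subsection{Three Blow-ups}

Fix a tree square $v<u,u'<w$, and label its vertices $00,10,01,11$ as in Lemma
\ref{lem:square}. We take $\alpha=\alpha_{vu}$ and $\beta=\alpha_{vu'}$ for
the weights of $u$ and $u'$. Let $F\in K$ be the coefficient of $e_w$ in
$d_2e_v$.

\begin{lemma}\label{lem:F}
There is $c\in\C^\times$ with $F=c\,\sinh\zeta/(\sinh\alpha\,\sinh\beta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, the six vertices in $\{\infty,0,1\}\times\{0,1\}$ form a
complex over $K$. Cancel the acyclic vertices $10$ and $01$. What remains is a
complex with four generators $e_{\infty0},e_{00},e_{\infty1},e_{11}$. Its
component from $00$ to $11$ is $F$. Write $h$ for its component from
$\infty1$ to $11$. The two edge maps out of $\infty0$ are not affected by the
cancellation. Their triads are completed by $Y_{10}$ and $Y_{\infty\infty}$,
so by (c) they are $c_1\sinh\alpha$ and $c_2\sinh\zeta$. Here and below the
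$c_k$ are non-zero complex numbers. Since the differential squares to zero,
\begin{equation}\label{eq:first}
 c_1F\sinh\alpha+c_2\,h\sinh\zeta=0 .
\end{equation}

To find $h$, number the vertices $(\infty,1),(0,1),(1,1),(2,1)$ as $0,1,2,3$.
Let $\kappa$ satisfy $\partial_{11}\kappa+\kappa\partial_{11}=\mathrm{id}$ at
vertex $1$. Then $h=\partial_{02}-\partial_{12}\kappa\partial_{01}$. The
vertices $0$ and $3$ have rank one, so $\partial_{00}=\partial_{33}=0$. Hence
\eqref{eq:rel} gives $\partial_{23}\partial_{12}=-\partial_{13}\partial_{11}$
and $\partial_{11}\partial_{01}=0$. It follows that
\[
 \partial_{23}h
 =\partial_{23}\partial_{02}+\partial_{13}\partial_{11}\kappa\partial_{01}
 =\partial_{23}\partial_{02}+\partial_{13}\partial_{01}=\varphi .
\]
The triad of the edge $2<3$ is completed by $Y_{01}$. So (c) and (d) give
$c_3h\sinh\beta=c_4$. Substitute this in \eqref{eq:first}.
\end{proof}

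\subsection{Signs}

Put $a=\eps'_{vu}\eps'_{uw}$ and $a'=\eps'_{vu'}\eps'_{u'w}$.

\begin{lemma}\label{lem:lead}
We have $F=(-1)^{|v|}(a\coth\alpha+a'\coth\beta)$, and the variable $z_i$ does
not occur in $a\alpha+a'\beta$.
\end{lemma}

\begin{proof}
The complex at $u$ has basis $1,x_{vu}$, and these have opposite parities. By
(b), $\partial_{uu}(1)$ is $-(-1)^{|v|}(\alpha+O(2))\,x_{vu}$, and likewise at
$u'$. Cancelling these two vertices gives
\[
 F=O(0)+(-1)^{|v|}\left(\frac{a+O(1)}{\alpha+O(2)}+\frac{a'+O(1)}{\beta+O(2)}\right).
\]
Equate this with Lemma \ref{lem:F} and clear all denominators. We find that an
element of $\mathcal R$ of the form
\[
 \alpha\beta\big((-1)^{|v|}(a\beta+a'\alpha)-c\zeta\big)+O(4)
\]
vanishes in $K$. It cannot lie in $\mathcal S$, so
\begin{equation}\label{eq:lead}
 (-1)^{|v|}(a\beta+a'\alpha)=c\zeta .
\end{equation}
Compare the coefficients of $z_i$, using Lemma \ref{lem:square}. We see that
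$\eta=a'/a$ is $\pm1$, and that $z_i$ occurs in neither $\beta+\eta\alpha$ nor
$\alpha+\eta\beta$. Since $\zeta=\pm\alpha\pm\beta$ is also free of $z_i$, we
have $\zeta=\pm(\beta+\eta\alpha)$. Then \eqref{eq:lead} implies
$c\sinh\zeta=(-1)^{|v|}a\sinh(\beta+\eta\alpha)$, which holds trivially if
$\zeta=0$. Now divide by $\sinh\alpha\,\sinh\beta$.
\end{proof}

\begin{lemma}\label{lem:signs}
The $\C^\times$-valued 1-cochain $\theta=\eps'/\eps$ on the cube is a
coboundary.
\end{lemma}

\begin{proof}
The cube is contractible, so it suffices to show that the coboundary of
$\theta$ equals $1$ on every square. On a square that is not a ladybug, this
holds because both $\sum\eps\partial'$ and $\sum\eps'\partial'$ square to
zero, while the composites of the $\partial'$ are non-zero. On a tree square
it follows from \eqref{eq:star} and the second claim of Lemma \ref{lem:lead}.

For the other ladybugs we induct on the number of circles at the initial
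vertex. If there is more than one circle, then some third crossing joins two
different circles, because $D$ is connected. It does so at all four vertices
of the square. Changing this crossing gives a parallel ladybug with one circle
fewer. In the 3-cube spanned by the two ladybugs, the four edges in the new
direction are all merges or all splits. Parallel edges of a ladybug are of
different kinds, so none of the four side faces is a ladybug. The coboundary
of $\theta$ is a cocycle and equals $1$ on five faces of this 3-cube. Hence it
equals $1$ on the sixth.
\end{proof}

By Lemma \ref{lem:signs} we may rescale the identifications in (b), and the
$e_v$ with them, so that $\eps'=\eps$. The sign $(-1)^{|v|}$ is the same for
all trees. So Lemma \ref{lem:lead} says that $d_2=\pm d$. This proves
Proposition \ref{prop:page}, and it shows that $d^2=0$.

\section{The Covering Involution}\label{sec:inv}

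We now have a spectral sequence with $E_3=H(D)\otimes K$. To finish the proof
of Theorem \ref{thm:main}, we show that $d_{2k}=0$ unless $k\equiv1$ modulo
$4$. For a tree $v$ put $n(v)=(|v|-|v_*|)/2$, where $v_*$ is a fixed tree. Let
$\sigma$ be the automorphism of $R_N$ that negates each $y_p$.

\begin{lemma}\label{lem:tau}
There is a $\sigma$-semilinear filtered chain automorphism $B$ of $\cube$
whose diagonal entry at each tree $v$ is congruent to $(-1)^{n(v)}$ modulo
$\mm$.
\end{lemma}

\begin{proof}
Let $\tau$ be the covering involution. Form the sum with $T^3$ at a fixed
point of $\tau$ in $M$, and isotope $\tau$ to be the identity near that point.
Then $\tau$ acts on all manifolds, cobordisms and hypersurfaces of the cube
$\{0,1\}^m$. It lifts to their bundles, which are trivial away from $T^3$
\cite[\S\S8.3--8.4]{sca}. It carries each $\gamma_p$ to a loop homotopic in
$M$ to the reverse of $\gamma_p$.

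Pull back all auxiliary data by $\tau$. The resulting complex is a copy of
$\cube$, except that $\tau$ may reverse some of the homology orientations.
These signs are multiplicative under composition, so they can be absorbed by
signs at the vertices. Next reverse all the loops, which has the effect of
$\sigma$. We have now identified $\cube$, semilinearly, with the complex
defined by a second set of data, whose oriented loops are homotopic in $M$ to
the original ones. Interpolate between the two sets of data, by adding to the
cube one more direction given by product cobordisms. Lemma \ref{lem:marks}
yields a filtered chain map that is an isomorphism on each $H_v$ modulo $\mm$.
The composite is $B$.

Let $B_v$ be the diagonal block of $B$ at any vertex $v$, reduced modulo
$\mm$. Since $B$ is a semilinear chain map, Proposition \ref{prop:cube} (b)
gives $B_v(x\wedge g)=-B_v(x)\wedge g$ for $g\in V_v$. So $B_v$ is determined
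by $B_v(1)$, and the degree zero part $b_v$ of $B_v(1)$ is non-zero. The $B_v$
commute with the edge maps. This forces $b_w=b_v$ along a merge and $b_w=-b_v$
along a split. The number of splits on an increasing path from $\mathbf 0$ to
a tree $v$ is $n(v)$ plus a number independent of $v$. Thus
$b_v=(-1)^{n(v)}b_{v_*}$, and we divide $B$ by $b_{v_*}$.
\end{proof}

A second symmetry comes from the $\Z/4$-grading of \cite[\S7.9, \S8.4]{sca}.
If each $y_p$ has degree $2$, the differential $\boldsymbol\partial$ of
$\cube$ has degree $-1$. On $H_v$ the grading is $\frac32q-t$, up to an
overall shift. For a tree, both $q$ and $t$ equal $|v|$ up to a shift, so we
may normalize the grading of a tree to be $n(v)$. Let $A$ be the
$\sigma$-semilinear map that multiplies the part of $H_v$ in grading $j$ by
$\ii^j$. Then $A\boldsymbol\partial=-\ii\,\boldsymbol\partial A$.

The composite $\Psi=AB$ is linear. It therefore acts on $\cube\otimes K$ and
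on the spectral sequence, and it satisfies $\Psi d_r=-\ii\,d_r\Psi$. On $E_1$
it is diagonal, and its eigenvalue on $e_v$ is $(-\ii)^{n(v)}+O(1)$. The
eigenvalues on a later page are among those on $E_1$ in the same filtration
level. So if $d_{2k}\neq0$, there are trees $v,w$ with $n(w)=n(v)+k$ such that
\[
 (-\ii)^{n(v)+k}+O(1)=(-\ii)^{n(v)+1}+O(1)\quad\text{in }K .
\]
Unless $k\equiv1$ modulo $4$, the difference of the two sides lies in
$\mathcal S$, which is impossible. This completes the proof of Theorem
\ref{thm:main}.

For Corollary \ref{cor:five}, note that $H(D)$ is supported in five
consecutive gradings by part (i). So all differentials in part (ii) vanish.
The dimension of $I^\#$ does not depend on the orientation
\cite[\S7.4]{sca}.

\section{Monopoles}\label{sec:mono}

Let $\hm(Y)$ be Bloom's version of monopole Floer homology \cite{blo}, defined
by the mapping cone of $U$. It is isomorphic to $\hf(Y)$ by \cite{klt}; see
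also \cite[\S1]{qy}. We use the following construction of Qiu and Ye, which
underlies Theorems 1.2, 1.5 and 1.6 of \cite{qy}.

They count Seiberg--Witten solutions over the families of metrics of
\cite{kmos,blo}, with additional signs that come from a local system
associated with the surgery regions. This gives maps $\partial_{vw}$ over $\Z$
that satisfy \eqref{eq:rel}, and a quasi-isomorphism from the complex of
$Y_{\boldsymbol\infty}$ to the cube. The local system on $Y_v$ is determined,
like the bundle in \S\ref{sec:loops}, by the mod $2$ class of the cores with
slope $\infty$. On $\{0,1\}^m$ the edge maps are the ordinary cobordism maps,
and the differential changes the parity of $\delta$. The map $\varphi$ is
homotopic to the count over the face of the pentagon that is cut along
$S^1\times S^2$, and this count is a quasi-isomorphism.

\begin{prop}
Proposition \ref{prop:cube} holds with $\hm$ in place of $I^\#$.
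\end{prop}

\begin{proof}
We use the local coefficients of \cite[\S22.6]{kmm}. That is, a solution with
spin$^c$ connection $A$ is given the extra factor
\[
 \exp\Big(\sum_c z_c\,\frac{\ii}{2\pi}\int_{\R\times\gamma_c}F_{A^t}\Big)\in R_N .
\]
This factor is locally constant on moduli spaces and multiplicative under
gluing. So it preserves every identity obtained by counting the ends of a
1-dimensional space. The terms cut along a 3-sphere cancel in pairs that
differ only by conjugation on the copy of $\cp$. Such pairs agree over
$\R\times M$, so they still cancel. Thus \eqref{eq:rel} holds, and we transfer
to homology as before.

Part (a) follows by reduction modulo $\mm$, since the disks bounded by the
$\gamma_c$ trivialize the new local system on $Y_{\boldsymbol\infty}$.

For (b), the linear part of the differential at $v$ is twice the usual action
of $\sum z_c[\gamma_c]$. The group $\hm(\#^kS^1\times S^2)$ is the homology of
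the torus of flat connections, so it is a free $\ext^*H_1$-module on the top
class. A merge sends the top class to the top class. A split sends it to a
non-zero class one degree below the top \cite[\S9]{blo}. The edge maps commute
with right multiplication, as before. So this last class is annihilated by
$x_{vw}$, and is therefore a multiple of $x_{vw}$.

For (c), Seifert surfaces for the $\gamma_c$ trivialize the new local system
on each 3-sphere, and this defines $e_v$. In terms of these trivializations, a
solution on a cobordism between 3-spheres has the factor
$\exp\sum z_c\langle c_1,\nu_c\rangle$. Here $\nu_c$ is $\R\times\gamma_c$
closed off by the Seifert surfaces. On the blow-up, the spin$^c$ structure
with $\langle c_1,E\rangle=2k+1$ contributes $\pm U^{k(k+1)/2}$
\cite[\S39.3]{kmm}. The group $\hm(S^3)$ is the kernel of $U$, so the map on
it is $\pm e^{\alpha}\pm e^{-\alpha}$. By exactness this vanishes at $z=0$.
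Hence it is $\pm2\sinh\alpha$.

For (d), the outer piece of the face cut along $S^1\times S^2$ is the
complement of a circle in $[0,1]\times S^3$; see \cite[\S3.5]{sca}. It
contains the $\nu_c$, and its second homology is generated by the 2-sphere in
$S^1\times S^2$. The neck has positive scalar curvature, so there are no
solutions on this face unless $c_1$ vanishes on that sphere. All the extra
factors are therefore $1$. So $\varphi$ is the same non-zero constant as at
$z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hf}]
The argument of \S\ref{sec:diff} uses only Proposition \ref{prop:cube}. It
gives a spectral sequence with $E_3=H(D)\otimes K$ that converges to
$\hm(\overline{\Sigma(L)})\otimes K$. The later differentials lower $\delta$
by at least $2$ and change its parity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:km}]
If $L$ has width at most $5$, then Theorem \ref{thm:hf} and Corollary
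\ref{cor:five} give
\[
 \dim\hf(\Sigma(L);\C)\leq\dim H(D)=\dim I^\#(\Sigma(L);\C).
\]
If the width is at most $3$, then by Theorem \ref{thm:main} (i) there is no
room for a differential in Theorem \ref{thm:hf}, and equality holds. The two
groups also have the same Euler characteristic \cite[\S1]{sca}, so their
dimensions agree in each $\Z/2$-grading.
\end{proof}

\end{document}
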